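\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conj}{Conjecture}
\newtheorem{question}{Question}
\theoremstyle{definition}
\newtheorem{construction}{Construction}
\DeclareMathOperator{\Pf}{Pf}
\DeclareMathOperator{\AT}{AT}

\title{Vizing's list edge coloring conjecture for graphs of maximum degree at most six}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Vizing conjectured in 1976 that the edges of a simple graph of maximum degree $\Delta$ can be properly colored from arbitrary lists of size $\Delta+1$. Until now this was known for all graphs of a given maximum degree only when $\Delta\le 4$. In this paper, we prove the conjecture for $\Delta=5$ and $\Delta=6$. Consequently, the line graph of every class two graph with $\Delta\le 6$ is chromatic-choosable, and the conjecture holds for every planar graph with $\Delta\ne 7$. We also prove the conjecture whenever $\Delta+1$ is prime and the girth is at least $2\log_2\Delta$.
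\end{abstract}

\section{Introduction}

Graphs are finite and simple unless they are called multigraphs. A graph $H$ is \emph{$m$-choosable} if it has a proper coloring from any assignment of lists of $m$ colors to its vertices. The least such $m$ is the \emph{list chromatic number} $\chi_l(H)$, and $H$ is \emph{chromatic-choosable} if $\chi_l(H)=\chi(H)$. For a graph $G$ with line graph $L(G)$, we write $\chi'(G)=\chi(L(G))$ and $\chi'_l(G)=\chi_l(L(G))$. If $G$ has maximum degree $\Delta$, then $\chi'(G)\in\{\Delta,\Delta+1\}$ by Vizing's theorem, and $G$ is \emph{class two} when $\chi'(G)=\Delta+1$.

Several natural families were once expected to be chromatic-choosable and are not. Kim and Park \cite{KP} found counterexamples among squares, Kim, Kwon and Park \cite{KKP} among $k$th powers for every $k\ge2$, and Noel \cite{No} among total graphs. The problem that prompted all of these questions remains open. It is the List Coloring Conjecture, which asserts that line graphs are chromatic-choosable. For simple graphs it would imply the following.

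\begin{conj}[Vizing \cite{Vi}]\label{vizing}
Every graph $G$ of maximum degree $\Delta$ satisfies $\chi'_l(G)\le\Delta+1$.
\end{conj}

The case $\Delta\le3$ follows from the list version of Brooks' theorem \cite{ERT,Vi}. Juvan, Mohar and \v{S}krekovski \cite{JMS} settled $\Delta=4$ in 1999, and no larger value has been settled since (see \cite{ZLMW} for a recent account). For $\Delta=5$ and $\Delta=6$, the bound $\lfloor3\Delta/2\rfloor$ of Borodin, Kostochka and Woodall \cite{BKW} gives $7$ and $9$. Conjecture~\ref{vizing} holds for bipartite graphs \cite{Ga} and complete graphs \cite{HJ}, and it holds asymptotically \cite{Ka}. Kostochka \cite{Ko} proved it for girth at least $8\Delta(\ln\Delta+1.1)$. For planar graphs it was proved by Borodin \cite{Bor} when $\Delta\ge9$, by Bonamy \cite{Bon} when $\Delta=8$, and by Harrelson and McDonald \cite{HM} for triangulations with $\Delta=5$. The planar cases $\Delta=5,6,7$ have otherwise remained open.

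The \emph{Alon--Tarsi number} $\AT(H)$ is the least $m$ such that the polynomial $\prod_{uv\in E(H)}(x_u-x_v)$ contains a monomial with all exponents less than $m$. Alon and Tarsi \cite{AT} proved that $\chi_l(H)\le\AT(H)$. Our main theorem is the following.

\begin{theorem}\label{main}
If $G$ has maximum degree $\Delta\in\{5,6\}$, then
\[\chi'_l(G)\le\AT(L(G))\le\Delta+1.\]
\end{theorem}

Thus Conjecture~\ref{vizing} is true for $\Delta\le6$. In particular, the List Coloring Conjecture is true for class two graphs with $\Delta\le6$, and $\Delta=7$ is the only case of Conjecture~\ref{vizing} left for planar graphs. The method also applies to infinitely many larger degrees, under a local condition.

\begin{theorem}\label{prime}
Let $p\ge5$ be a prime and let $G$ have maximum degree at most $p-1$. Suppose that no subgraph of $G$ with at most $p-2$ vertices and minimum degree at least $3$ has a number of edges congruent to $1$ modulo $p$. Then $\AT(L(G))\le p$.
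\end{theorem}

For $p=5$ the condition is vacuous, so we recover the theorem of \cite{JMS}. A graph with minimum degree at least $3$ and girth $g$ has at least $2^{g/2}$ vertices. Hence Theorem~\ref{prime} reduces Kostochka's girth bound to a logarithmic one for these degrees.

\begin{corollary}
Conjecture~\ref{vizing} holds for graphs of girth at least $2\log_2\Delta$ whenever $\Delta+1$ is prime.
\end{corollary}

The plan is to set aside a set $D$ of edges with at most one cycle in each component, and to force the exponent $0$ at every vertex onto an edge of $D$. What remains is a signed count of $(\Delta-1)$-edge-colorings of $G-D$. The freedom to choose and modify $D$ lets us keep this count nonzero.

Signed counts of edge colorings were used for list coloring by Ellingham and Goddyn \cite{EG}, and restricting the exponents available at a vertex is an idea of H\"aggkvist and Janssen \cite{HJ}. For certain complete graphs, such counts were evaluated modulo a prime by Schauz \cite{Sc} and by Jafari \cite{Ja}, who expresses the signs through Pfaffians. For $\Delta=5$ we use a theorem of Glynn \cite{Gl}. Lemma~\ref{linked} below is a linear analogue of the bound on elementary sets in the theory of Vizing fans and Tashkinov trees \cite{SSTF}.

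\section{Construction}

In this section we set up an algebra in which the signed counts can be manipulated, and we relate it to $\AT(L(G))$. Fix an integer $k\ge2$ and a graph $G$ of maximum degree at most $k+1$. We identify a set of edges with the spanning subgraph that it forms.

\begin{construction}
Take an infinite set of \emph{sites} that contains $V(G)$ and $E(G)$. Consider the exterior algebra over $\mathbb Z$ with generators $\psi_{v,0},\psi_{v,1},\dots,\psi_{v,k}$ for each site $v$, and write $\theta_v=\psi_{v,0}$. For sites $u,v$, define the \emph{bracket}
\[[uv]=\sum_{i=1}^k\psi_{u,i}\,\psi_{v,k+1-i}.\]
Brackets are central, $[vu]=-[uv]$ and $[vv]=0$. For a multigraph $H$ on the sites, let $[H]=\prod_{uv\in E(H)}[uv]$. This is defined up to a sign, which we fix by orienting $H$.

A \emph{form} is an integer combination $f$ of products $[H]$ in which all the multigraphs $H$ have the same degree $d_v(f)$ at each site $v$. If $d_v(f)>k$ for some $v$, then $f=0$. A site is \emph{new} if it does not occur in the expressions under discussion.

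For sites $t\ne w$, let $E_{tw}$ be the derivation that sends $\psi_{w,i}$ to $\psi_{t,i}$ for $1\le i\le k$ and sends all other generators to $0$. Thus $E_{tw}[wa]=[ta]$ for $a\neq w$.
\end{construction}

Suppose that $f=[H]g$, where $H$ is a graph and $g$ is a form with $d_w(g)=0$. For $wa\in E(H)$, let $f_{wa}$ be obtained by deleting the corresponding factor, with the sign chosen so that $f=[wa]f_{wa}$. For $s\ne w$, the Leibniz rule gives
\begin{equation}\label{leibniz}
E_{tw}\bigl(f[ws]\bigr)=f[ts]+\sum_{a\in N_H(w)}[ws][ta]\,f_{wa}.
\end{equation}

\begin{lemma}\label{basic}
\begin{enumerate}
\item[(a)] If $f$ is a nonzero form, $d_v(f)<k$ and $t$ is new, then $f[vt]\ne0$.
\item[(b)] For any sites $u_1,\dots,u_{k+1}$ and distinct new sites $t_1,\dots,t_{k+1}$,
\[\sum_{\pi\in S_{k+1}}\prod_{j=1}^{k+1}[u_jt_{\pi(j)}]=0.\]
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Some monomial of $f$ omits $\psi_{v,i}$ for some $1\le i\le k$. Then $f\psi_{v,i}\ne0$, and this is the coefficient of $\psi_{t,k+1-i}$ in $f[vt]$.

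(b) Let $t$ be another new site, and apply $E_{t_1t}\cdots E_{t_{k+1}t}$ to $\prod_j[u_jt]=0$.
\end{proof}

A \emph{frame} of $G$ is a spanning subgraph in which every component has exactly one cycle. For a cycle $C=v_1\cdots v_m$ with edges $e_i=v_iv_{i+1}$ (indices modulo $m$), we regard the edges as sites and put
\[\sigma_C=\prod_{i=1}^m[v_ie_i]-\prod_{i=1}^m[v_{i+1}e_i].\]

\begin{lemma}\label{transfer}
We have $\AT(L(G))\le k+2$ in each of the following cases.
\begin{enumerate}
\item[(a)] $G$ has a frame $D$ with $[G-D]\prod_C\sigma_C\ne0$, where $C$ ranges over the cycles of $D$.
\item[(b)] $G$ has a spanning tree $D$ with $[G-D]\ne0$, and a vertex $r$ of degree at most $k$.
\end{enumerate}
\end{lemma}

\begin{proof}
First we show that
\[\Phi=[G-D]\prod_{e=uv\in D}\bigl([ue]\theta_v-[ve]\theta_u\bigr)\]
is nonzero. A term in the expansion of the product is an orientation of $D$. An edge $e$ directed from $u$ to $v$ contributes $\pm[ue]\theta_v$, so the term vanishes unless all heads are distinct.

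In case (a), each cycle must be directed cyclically, and every other edge $e$ must be directed away from the cycle in its component. Let $u_e$ be the tail of such an edge. The two directions of a cycle of length $m$ contribute the signs $(-1)^{m-1}$ and $(-1)^m$ in front of $\theta_{v_1}\cdots\theta_{v_m}$. Hence
\[\Phi=\pm[G-D]\prod_C\sigma_C\prod_{e}[u_ee]\prod_{v\in V(G)}\theta_v,\]
where $e$ ranges over the edges of $D$ not on a cycle. The form preceding $\prod\theta_v$ has degree $d_G(v)-1\le k$ at each vertex $v$. So $\Phi\ne0$ by repeated use of Lemma~\ref{basic}(a). In case (b), the only term without $\theta_r$ directs $D$ away from $r$, and it is nonzero for the same reason.

Taking a nonzero coefficient with respect to the generators at the sites $e\in D$, we obtain integers $1\le a_e\le k$ with
\begin{equation}\label{coefficient}
[G-D]\prod_{e=uv\in D}\bigl(\psi_{u,a_e}\theta_v-\psi_{v,a_e}\theta_u\bigr)\ne0.
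\end{equation}
Now take commuting variables $x_e$ for $e\in E(G)$, and put
\[\Psi_v(x)=\sum_{i=0}^kx^i\psi_{v,i},\qquad Q=\prod_{e=uv\in E(G)}\Psi_u(x_e)\Psi_v(x_e).\]
Since $\Psi_v(x)^2=0$, the element $Q$ vanishes when $x_e=x_{e'}$ for adjacent edges $e,e'$. So the coefficient of each exterior monomial in $Q$ is a multiple of the graph polynomial $P$ of $L(G)$.

In $\Psi_u(x)\Psi_v(x)$, the coefficient of $x^{k+1}$ is $[uv]$. For $1\le a\le k$, the coefficient of $x^a$ is $\psi_{u,a}\theta_v-\psi_{v,a}\theta_u$ plus terms without any $\theta$. Consider the coefficient of $\prod_{e\notin D}x_e^{k+1}\prod_{e\in D}x_e^{a_e}$ in $Q$. Its part of degree $|D|$ in the $\theta$'s is \eqref{coefficient}, up to sign, so it is nonzero. Thus a multiple of $P$ has a monomial with all exponents at most $k+1$, and therefore so does $P$.
\end{proof}

Next we show that a factor $\sigma_C$ can annihilate a form only under strong restrictions.

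\begin{lemma}\label{cancel}
Let $f$ be a nonzero form, and let $C$ be a cycle of $G$ whose edges, as sites, do not occur in $f$. Put $c_v=k-d_v(f)$. Suppose that $c_v\ge1$ for all $v\in V(C)$, and that $c_v\ge2$ for at least one $v\in V(C)$. If $f\sigma_C=0$, then
\[\sum_{v\in V(C)}c_v\le k\qquad\text{and}\qquad f[uv]=0\ \text{ for all }u,v\in V(C).\]
\end{lemma}

\begin{proof}
Write $C=v_1\cdots v_m$ as above. Let $u_1,\dots,u_N$ list each $v\in V(C)$ exactly $c_v$ times, with $u_i=v_i$ for $i\le m$. Let $t_i=e_i$ for $i\le m$, and let $t_{m+1},\dots,t_N$ be new. By Lemma~\ref{basic}(a),
\[g=f\prod_{j=1}^N[u_jt_j]\ne0.\]
Consider the group of permutations of the sites $t_j$ that fix $g$. It contains the cycle $(t_1\cdots t_m)$ because $f\sigma_C=0$, and it contains $(t_i\,t_j)$ whenever $u_i=u_j$. Since $N>m$, these permutations generate the full symmetric group. If $N\ge k+1$, then Lemma~\ref{basic}(b) gives $(k+1)!\,g=0$, a contradiction. So $N\le k$.

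For distinct $u,v\in V(C)$, write $g=h[ut][vt']$, where $t,t'$ are two of the sites $t_j$. Then also $g=h[ut'][vt]$. Comparing coefficients gives $h\psi_{u,i}\psi_{v,j}=-h\psi_{u,j}\psi_{v,i}$ for $1\le i,j\le k$. Summing over $i+j=k+1$ yields $h[uv]=0$. Removing the other $N-2$ brackets by Lemma~\ref{basic}(a), we get $f[uv]=0$.
\end{proof}

A form is \emph{full} if all its degrees are $0$ or $k$. A full form $f$ is an integer multiple of the product of the generators $\psi_{v,i}$ with $d_v(f)=k$ and $1\le i\le k$, taken in a fixed order. Denote this integer by $\langle f\rangle$. For example, $\langle[uv]^k\rangle=\pm k!$. Put
\[\Pi(a,b,c,d)=[ab][cd]-[ac][bd]+[ad][bc].\]
The following two facts come from the Cayley identities (see \cite{CSS}). Part (a) is a form of Glynn's theorem \cite{Gl}, and we include its short proof.

\begin{lemma}\label{cayley}
\begin{enumerate}
\item[(a)] If $k+1$ is prime and $H$ is a bipartite multigraph of maximum degree at most $k$, then $[H]\ne0$.
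\item[(b)] If $k$ is odd and $\Pi(a,b,c,d)[R]$ is full, then $k+2$ divides $\langle\Pi(a,b,c,d)[R]\rangle$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $U$ be a set of sites of even size, and let $X=(x_{uv})$ be a generic skew-symmetric matrix indexed by $U$. The sum $\sum_{u<v}x_{uv}[uv]$ splits into commuting parts in disjoint sets of generators. There is a part $\sum_{u,v}x_{uv}\psi_{u,i}\psi_{v,j}$ for each pair $i<j$ with $i+j=k+1$. If $k$ is odd, there is also the part $\sum_{u<v}x_{uv}\psi_{u,i}\psi_{v,i}$ with $i=(k+1)/2$. The top coefficients of their exponentials are $\pm\det X=\pm(\Pf X)^2$ and $\pm\Pf X$, respectively. Hence, for every $k$-regular multigraph $H$ on $U$,
\begin{equation}\label{pfaffian}
\langle[H]\rangle=\varepsilon\prod_{uv\in E(H)}\partial_{uv}\ (\Pf X)^k.
\end{equation}
Here $\partial_{uv}=-\partial_{vu}=\partial/\partial x_{uv}$, and the sign $\varepsilon$ depends only on $U$.

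(a) By adding vertices and edges, we may assume that $H$ is $k$-regular, with parts $A,B$ of size $n$. Orient it from $A$ to $B$. In \eqref{pfaffian} we may replace $\Pf X$ by $\pm\det Y$, where $Y$ is the $A\times B$ block of $X$. The Cayley identity of order two is
\[(\partial_{ab}\partial_{a'b'}-\partial_{ab'}\partial_{a'b})(\det Y)^k=k(k+1)(\det Y)^{k-1}\,\partial_{ab}\partial_{a'b'}\det Y.\]
So replacing two edges $ab,a'b'$ by $ab',a'b$ preserves $\langle[H]\rangle$ modulo $k+1$. Such switches turn $H$ into $k$ copies of a perfect matching. Therefore $\langle[H]\rangle\equiv\pm(k!)^n\not\equiv0\pmod{k+1}$.

(b) If two of $a,b,c,d$ coincide, then $\Pi(a,b,c,d)=0$. Otherwise let $U$ be the set of sites of degree $k$, which has even size because $k$ is odd. The claim follows from \eqref{pfaffian} and the Pfaffian Cayley identity
\[(\partial_{ab}\partial_{cd}-\partial_{ac}\partial_{bd}+\partial_{ad}\partial_{bc})(\Pf X)^k=k(k+2)(\Pf X)^{k-1}\,\partial_{ab}\partial_{cd}\Pf X.\qedhere\]
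\end{proof}

\section{Proof of Theorem~\ref{main} for $\Delta=5$}

Let $k=4$. The Alon--Tarsi number does not increase on passing to a subgraph, so we may assume that $G$ is $5$-regular.

Take a maximum cut of $G$. Each vertex has at most two neighbors on its own side, so the edges outside the cut form paths and cycles. As long as some component of this spanning subgraph is a tree, add to the subgraph another edge of $G$ that meets this tree. Every component still has at most one cycle, and we end with a frame $D_0$. The graph $G-D_0$ is bipartite and has maximum degree at most $4$. Hence $[G-D_0]\ne0$ by Lemma~\ref{cayley}(a).

Call a pair $(D,\mathcal C)$ \emph{admissible} if $D$ is a frame, $\mathcal C$ is a set of cycles of $D$, and
\[f=[G-D]\prod_{C\in\mathcal C}\sigma_C\ne0.\]
Thus $(D_0,\emptyset)$ is admissible. Call an admissible pair \emph{optimal} if the number of cycles of $D$ outside $\mathcal C$ is as small as possible. If this number is zero, then Lemma~\ref{transfer}(a) completes the proof, so suppose that it is positive. In the two claims below, $(D,\mathcal C)$ is any optimal pair, $C\notin\mathcal C$ is a cycle of $D$, and $K$ is the vertex set of the component of $D$ containing $C$.

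\medskip
\noindent\textbf{Claim 1.} Either $D[K]=C$, or $C$ is a triangle and exactly one other edge of $D$ meets it.

\medskip
By optimality, $f\sigma_C=0$. For $v\in V(C)$ we have $k-d_v(f)=d_D(v)-1$. If $D[K]\ne C$, then Lemma~\ref{cancel} applies and gives $\sum_{v\in V(C)}(d_D(v)-1)\le4$. This proves Claim~1.

\medskip
\noindent\textbf{Claim 2.} For each $u\in V(C)$ and each edge $uv$ of $C$, there is an edge $ua$ of $G-D$ with $a\in K$ such that $(D-uv+ua,\mathcal C)$ is optimal.

\medskip
First we find an edge $ua$ of $G-D$ with $[uv]f_{ua}\ne0$. By Claim~1, $u$ is incident with an edge of $G-D$. If $f[uv]\ne0$, then any such edge will do. If $f[uv]=0$, take a new site $t$. Then \eqref{leibniz} gives
\[f[tv]=-\sum_{a\in N_{G-D}(u)}[uv][ta]f_{ua}.\]
The left side is nonzero by Lemma~\ref{basic}(a), so the required edge exists.

The graph $D[K]-uv$ is a tree, so $D-uv+ua$ is a frame. Together with $\mathcal C$ it forms an admissible pair, because the associated form is $\pm[uv]f_{ua}$. If $a\notin K$, then the new frame has fewer cycles than $D$, contrary to optimality. So $a\in K$ and the new pair is optimal. This proves Claim~2.

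\medskip
If $D[K]=C$, then one application of Claim~2 turns $v$ into a leaf. By Claim~1, we may therefore assume that $C$ is a triangle $xyz$ and that the only other edge of $D$ meeting $C$ is $xw$.

Apply Claim~2 to the vertex $y$ and the edge $yz$. The new edge $ya$ has $a\in K\setminus\{x,y,z\}$. The new cycle passes through $y,x,w$, and $z$ is a leaf attached to $x$. By Claim~1 for the new pair, this cycle is the triangle $yxw$, and $xz$ is the only other edge of the new frame meeting it. Hence $K=\{x,y,z,w\}$.

Now in the frame $D$, the vertex $x$ is adjacent to every other vertex of $K$. This contradicts Claim~2 for the vertex $x$ and the edge $xy$. Therefore $\AT(L(G))\le6$. \qed

\section{Proof of Theorem~\ref{main} for $\Delta=6$ and of Theorem~\ref{prime}}

In this section, $p\ge5$ is a prime and $k=p-2$. A \emph{completion} of a form $f$ is a multigraph $R$ on the sites such that $f[R]$ is full. We say that $f$ is \emph{negligible}, and write $f\approx0$, if $p$ divides $\langle f[R]\rangle$ for every completion $R$. We write $f\approx g$ if $f-g\approx0$.

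The form $1$ is not negligible. Products of negligible forms with arbitrary forms are negligible, and so are sums of negligible forms with equal degrees. By Lemma~\ref{cayley}(b),
\begin{equation}\label{plucker}
\Pi(a,b,c,d)\approx0\quad\text{for all sites }a,b,c,d.
\end{equation}

\begin{lemma}\label{negligible}
\begin{enumerate}
\item[(a)] If $f\approx0$, then $E_{tw}f\approx0$.
\item[(b)] If $d_v(f)<k$, the site $t$ is new, and $f[vt]\approx0$, then $f\approx0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that a full form has degree $0$ at $v$. Multiplying it by $[vv']^k$, with $v'$ new, multiplies its value by $\pm k!$, which is prime to $p$. So it suffices to test completions that bring a given site to degree $k$.

(a) We may assume that $d_w(f)>0$. Let $R$ be a completion of $E_{tw}f$ that brings $w$ to degree $k$. Then $f[R]$ has degree $k+1$ at $w$, so it is zero. Hence $(E_{tw}f)[R]=-f\,E_{tw}[R]$. The form $E_{tw}[R]$ is a sum of terms $\pm[R']$ in which $R'$ is a completion of $f$, and the claim follows.

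(b) Let $R$ be a completion of $f$ that brings $v$ to degree $k$. It contains an edge $va$. Either $a=t$ or $f[va]=E_{at}(f[vt])$, and in both cases $f[va]\approx0$. Thus $p$ divides $\langle f[R]\rangle$.
\end{proof}

We say that two sites $u,v$ are \emph{linked in $f$} if $f[uv]\approx0$.

\begin{lemma}\label{linked}
\begin{enumerate}
\item[(a)] Let $v_0,\dots,v_r$ be distinct sites such that consecutive ones are linked in $f$, and $d_{v_i}(f)<k$ for $0<i<r$. Then $v_0$ and $v_r$ are linked in $f$.
\item[(b)] If $f\not\approx0$ and the sites of $S$ are pairwise linked in $f$, then
\[\sum_{v\in S}\bigl(k-d_v(f)\bigr)\le k.\]
\end{enumerate}
\end{lemma}

\begin{proof}
(a) By induction, it is enough to treat $r=2$. For a new site $t$, the relation $f\,\Pi(v_0,v_1,v_2,t)\approx0$ gives $f[v_0v_2][v_1t]\approx0$. Now apply Lemma~\ref{negligible}(b).

(b) Suppose not. Choose $u_1,\dots,u_{k+1}\in S$, using each $v$ at most $k-d_v(f)$ times, and choose new sites $t_1,\dots,t_{k+1}$. By Lemma~\ref{negligible}(b), the form $g=f\prod_j[u_jt_j]$ is not negligible. By \eqref{plucker},
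\[f[ut][vt']-f[ut'][vt]\approx f[uv][tt']\approx0\qquad(u,v\in S).\]
So permuting the sites $t_j$ changes $g$ by a negligible form. Lemma~\ref{basic}(b) now gives $(k+1)!\,g\approx0$. This is impossible, since $(k+1)!=(p-1)!$ is prime to $p$.
\end{proof}

Call a set $D\subseteq E(G)$ \emph{good} if $[G-D]\not\approx0$. Every superset of a good set is good. We will look for a good forest. The next proposition describes a minimal obstruction.

\begin{prop}\label{obstruction}
Let $G$ have maximum degree at most $k+1$. Suppose that $G$ has no good forest, but that $G-e$ has one for every edge $e$. Then $p\ne7$, and there is a set $K$ of at most $k$ vertices such that $G[K]$ has minimum degree at least $3$ and $|E(G[K])|\equiv1\pmod p$.
\end{prop}

\begin{proof}
Since $1\not\approx0$, the graph $G$ has an edge $e$. Adding $e$ to a good forest of $G-e$ gives a good set of $G$ with exactly one cycle. Among all good sets with exactly one cycle, call $D$ \emph{minimal} if the component containing the cycle has as few vertices as possible.

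Fix a minimal $D$. Let $C$ be its cycle, let $K$ be the vertex set of the component containing $C$, and put $H=G-D$ and $f=[H]$. For $Y\subseteq K$, let $m(Y)$ be the number of edges of $H[Y]$. Note that
\begin{equation}\label{slack}
k-d_v(f)\ge d_D(v)-1\quad\text{for every vertex }v.
\end{equation}
In particular, the interior vertices of any path in $D$ have degree less than $k$ in $f$.

\medskip
\noindent\textbf{Claim 1.} The vertices of $K$ are pairwise linked in $f$, and $|K|\le k$.

\medskip
Let $\ell$ be an edge of $D[K]$. Then $D-\ell$ is a forest or has its cycle in a smaller component, so it is not good. This says that the ends of $\ell$ are linked in $f$. By Lemma~\ref{linked}(a), all pairs in $K$ are linked. The graph $D[K]$ has $|K|$ edges, so Lemma~\ref{linked}(b) and \eqref{slack} give
\[k\ge\sum_{v\in K}(d_D(v)-1)=|K|.\]

\medskip
\noindent\textbf{Claim 2.} Let $wa\in E(H)$ with $w\in K$ and $a\notin K$. If an edge $\ell$ lies on $C$ or on the path in $D$ from $w$ to $C$, then $D+wa-\ell$ is not good. Consequently, $[ws]f_{wa}\approx0$ for every $s\in V(C)$.

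\medskip
The component of $D$ containing $a$ is a tree. If $\ell$ lies on $C$, then $D+wa-\ell$ is a forest. Otherwise, deleting $\ell$ separates $w$ from $C$. Then $C$ is the only cycle of $D+wa-\ell$, and its component is smaller than $K$. In both cases the set is not good, so the ends of $\ell$ are linked in $f_{wa}$. The last assertion follows from Lemma~\ref{linked}(a), applied to a path in $D$ from $w$ to $s$.

\medskip
\noindent\textbf{Claim 3.} Let $s\in V(C)$, let $X\subseteq K\setminus\{s\}$, and let $t$ be new. Then
\begin{equation}\label{euler}
\bigl(|X|+m(X\cup\{s\})\bigr)f[ts]+\sum[ws][ta]f_{wa}\approx0,
\end{equation}
where the sum is over the edges $wa$ of $H$ with $w\in X$ and $a\in K\setminus(X\cup\{s\})$.

\medskip
By Claim~1 and Lemma~\ref{negligible}(a), we have $\sum_{w\in X}E_{tw}(f[ws])\approx0$. Expand this by \eqref{leibniz}. Each vertex of $X$ contributes $f[ts]$, and so does each edge of $H$ between $X$ and $s$. An edge $wa$ inside $X$ contributes
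\[\bigl([ws][ta]-[as][tw]\bigr)f_{wa}\approx[wa][ts]f_{wa}=f[ts],\]
by \eqref{plucker} applied to $\Pi(w,a,t,s)$. The edges leaving $K$ contribute negligible terms by Claim~2. The remaining edges give the sum in \eqref{euler}. This proves Claim~3.

\medskip
By \eqref{slack} and Lemma~\ref{negligible}(b), we have $f[ts]\not\approx0$. Let $Y$ be the vertex set of a component of $H[K]$, and take $X=Y\setminus\{s\}$. The sum in \eqref{euler} is then empty, so
\begin{equation}\label{congruence}
|Y\setminus\{s\}|+m(Y)\equiv0\pmod p\qquad\text{for every }s\in V(C).
\end{equation}
If $Y$ were a single vertex, we could choose $s\notin Y$ and obtain $1\equiv0$. Hence \emph{$H[K]$ has no isolated vertex}, and this holds for every minimal $D$. Summing \eqref{congruence} over all components gives
\begin{equation}\label{edges}
|E(G[K])|=|K|+m(K)\equiv1\pmod p.
\end{equation}

Suppose that $p=7$. Then $3\le|K|\le5$, so \eqref{edges} forces $|K|=5$ and $m(K)=3$. Thus $H[K]$ is disconnected, and it has a component $Y$ that avoids a given $s\in V(C)$. By \eqref{congruence}, $|Y|+m(Y)\equiv0\pmod7$, which requires $|Y|=4$. But then $s$ is isolated in $H[K]$, a contradiction. So $p\ne7$.

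\medskip
\noindent\textbf{Claim 4.} $G[K]$ has minimum degree at least $3$.

\medskip
Suppose that $w$ has degree at most $2$ in $G[K]$. It is isolated neither in $D[K]$ nor in $H[K]$. So it is a leaf of $D$, and it lies on exactly one edge $wy$ of $H[K]$.

Choose $s\in V(C)\setminus\{y\}$, and apply \eqref{euler} with $X=K\setminus\{w,s\}$. The coefficient of $f[ts]$ is $|K|+m(K)-3\equiv-2\pmod p$, and the sum has the single term $[ys][tw]f_{yw}$. Hence $y$ and $s$ are not linked in $f_{yw}$. By Lemma~\ref{linked}(a), a path in $D$ from $y$ to $s$ contains an edge $\ell$ such that $D'=D+wy-\ell$ is good. This path avoids the leaf $w$, so $w$ is isolated in $(G-D')[K]$. If $D'[K]$ were connected, then $D'$ would be minimal, and we have seen that this is impossible. Therefore $\ell$ is not on $C$, and it separates both $y$ and $w$ from $C$ in $D$. In particular, $wy$ lies on a cycle of $D'$.

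Put $g=[G-D']$. Then $g[wy]=\pm[G-(D-\ell)]\approx0$ by Claim~1. By Lemma~\ref{negligible}(a) and \eqref{leibniz},
\[g[ty]+\sum_{a\in N_{G-D'}(w)}[wy][ta]\,g_{wa}\approx0.\]
Every vertex $a$ in this sum lies outside $K$. So Claim~2 gives
\[[wy]g_{wa}=\pm[G-(D+wa-\ell)]\approx0,\]
and hence $g[ty]\approx0$. Since $y$ lies on a cycle of $D'$, we have $d_y(g)<k$. Lemma~\ref{negligible}(b) now gives $g\approx0$, although $D'$ is good. This proves Claim~4 and the proposition.
\end{proof}

We can now finish both proofs. Let $G$ have maximum degree at most $p-1=k+1$, and suppose that either $p=7$ or $G$ satisfies the condition of Theorem~\ref{prime}. We may assume that $G$ is connected.

If $G$ had no good forest, then an edge-minimal spanning subgraph without one would contradict Proposition~\ref{obstruction}. So $G$ has a good forest. Extend it to a spanning tree $T$. Then $T$ is good, and in particular $[G-T]\ne0$.

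\medskip
\noindent\textbf{Case 1.} Some vertex of $G$ has degree at most $k$.

Lemma~\ref{transfer}(b) gives $\AT(L(G))\le k+2$.

\medskip
\noindent\textbf{Case 2.} $G$ is $(k+1)$-regular.

There are at least two edges outside $T$, and at most one of them forms a Hamiltonian cycle with $T$. Choose $uv\notin T$ such that the cycle $C$ of the frame $D=T+uv$ is not Hamiltonian, and put $f=[G-D]$. For $x\in V(C)$ we have $k-d_x(f)=d_D(x)-1\ge1$, and the inequality is strict for some $x$. Since $f[uv]=\pm[G-T]\ne0$, Lemma~\ref{cancel} shows that $f\sigma_C\ne0$. Lemma~\ref{transfer}(a) gives $\AT(L(G))\le k+2$.

\medskip
In both cases $\AT(L(G))\le p$. This proves Theorem~\ref{prime}, and $p=7$ gives the case $\Delta=6$ of Theorem~\ref{main}. \qed

\section{Remark}

The Alon--Tarsi number also bounds the on-line choice number \cite{Sc2}, so Theorems~\ref{main} and~\ref{prime} hold for on-line list edge coloring. Coloring the vertices first shows that a graph with $\Delta\le6$ has list total chromatic number at most $\Delta+3$.

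Our arguments do not settle $\Delta=7$, even for planar graphs. Lemma~\ref{cayley}(a) is available for $k=6$, but the edges outside a maximum cut may then form a cubic graph, which does not fit in a frame. By Lemma~\ref{transfer}, a positive answer to the following question for a given $k$ would prove Conjecture~\ref{vizing} for $\Delta=k+1$.

\begin{question}
For $k\ge6$, does every $(k+1)$-regular graph $G$ have a frame $D$ with $[G-D]\prod_C\sigma_C\ne0$?
\end{question}

The condition in Theorem~\ref{prime} is needed only to exclude the subgraph found in Proposition~\ref{obstruction}. We know no graph for which this obstruction actually occurs. A positive answer to the next question would prove Conjecture~\ref{vizing} whenever $\Delta+1$ is prime.

\begin{question}
For a prime $p\ge11$, does every graph of maximum degree at most $p-1$ have a good forest?
\end{question}

\begin{thebibliography}{99}

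\bibitem{AT} N. Alon and M. Tarsi, Colorings and orientations of graphs, \emph{Combinatorica} 12 (1992), 125--134.

\bibitem{Bon} M. Bonamy, Planar graphs with $\Delta\ge8$ are $(\Delta+1)$-edge-choosable, \emph{SIAM J. Discrete Math.} 29 (2015), 1735--1763.

\bibitem{Bor} O. V. Borodin, A generalization of Kotzig's theorem and prescribed edge coloring of planar graphs, \emph{Mat. Zametki} 48 (1990).

\bibitem{BKW} O. V. Borodin, A. V. Kostochka and D. R. Woodall, List edge and list total colourings of multigraphs, \emph{J. Combin. Theory Ser. B} 71 (1997), 184--204.

\bibitem{CSS} S. Caracciolo, A. D. Sokal and A. Sportiello, Algebraic/combinatorial proofs of Cayley-type identities for derivatives of determinants and pfaffians, \emph{Adv. in Appl. Math.} 50 (2013), 474--594.

\bibitem{EG} M. N. Ellingham and L. Goddyn, List edge colourings of some 1-factorable multigraphs, \emph{Combinatorica} 16 (1996), 343--352.

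\bibitem{ERT} P. Erd\H{o}s, A. L. Rubin and H. Taylor, Choosability in graphs, \emph{Congr. Numer.} 26 (1979), 125--157.

\bibitem{Ga} F. Galvin, The list chromatic index of a bipartite multigraph, \emph{J. Combin. Theory Ser. B} 63 (1995), 153--158.

\bibitem{Gl} D. G. Glynn, The conjectures of Alon--Tarsi and Rota in dimension prime minus one, \emph{SIAM J. Discrete Math.} 24 (2010), 394--399.

\bibitem{HJ} R. H\"aggkvist and J. Janssen, New bounds on the list-chromatic index of the complete graph and other simple graphs, \emph{Combin. Probab. Comput.} 6 (1997), 295--313.

\bibitem{HM} J. Harrelson and J. McDonald, List-edge-coloring triangulations with maximum degree at most 5, arXiv:1909.01260.

\bibitem{Ja} A. Jafari, The List Edge-Coloring Conjecture for new infinite families, arXiv:2608.22895.

\bibitem{JMS} M. Juvan, B. Mohar and R. \v{S}krekovski, Graphs of degree 4 are 5-edge-choosable, \emph{J. Graph Theory} 32 (1999), 250--264.

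\bibitem{Ka} J. Kahn, Asymptotically good list-colorings, \emph{J. Combin. Theory Ser. A} 73 (1996), 1--59.

\bibitem{KKP} S.-J. Kim, Y. S. Kwon and B. Park, Chromatic-choosability of the power of graphs, \emph{Discrete Appl. Math.} 180 (2015), 120--125.

\bibitem{KP} S.-J. Kim and B. Park, Counterexamples to the list square coloring conjecture, \emph{J. Graph Theory} 78 (2015), 239--247.

\bibitem{Ko} A. V. Kostochka, List edge chromatic number of graphs with large girth, \emph{Discrete Math.} 101 (1992), 189--201.

\bibitem{No} J. A. Noel, The List Total Colouring Conjecture is false, arXiv:2609.38417.

\bibitem{Sc2} U. Schauz, Flexible color lists in Alon and Tarsi's theorem, and time scheduling with unreliable participants, \emph{Electron. J. Combin.} 17 (2010), R13.

\bibitem{Sc} U. Schauz, Proof of the list edge coloring conjecture for complete graphs of prime degree, \emph{Electron. J. Combin.} 21 (2014), P3.43.

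\bibitem{SSTF} M. Stiebitz, D. Scheide, B. Toft and L. M. Favrholdt, \emph{Graph Edge Coloring: Vizing's Theorem and Goldberg's Conjecture}, Wiley, 2012.

\bibitem{Vi} V. G. Vizing, Coloring the vertices of a graph in prescribed colors, \emph{Diskret. Analiz} 29 (1976), 3--10.

\bibitem{ZLMW} L. Zhang, Y. Lu, Z. Miao and Y. Wang, Signed list edge coloring in graphs of bounded treewidth, arXiv:2608.19852.

\end{thebibliography}

\end{document}
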